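\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\z}{\mathbf z}
\newcommand{\E}{\mathcal E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}

\title[Elliptic genera of Berglund-H\"ubsch models in several variables]
{Elliptic genera of Berglund-H\"ubsch models in several variables, and a converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift the elliptic genus of a Berglund-H\"ubsch model with $d$ fields to a weak Jacobi form in at least $d$ independent elliptic variables. We prove mirror symmetry for the lift, sector by sector and with no Calabi-Yau condition. We then prove the converse conjectured by Berglund and Henningson: two reduced potentials whose sectors are exchanged in this way are, after a change of coordinates, an invertible potential and its transpose.
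\end{abstract}

\maketitle

\section{Introduction}

The elliptic genera of two mirror theories should agree up to a sign. The construction of Berglund and H\"ubsch [BH] supplies many pairs on which to test this. It starts from an invertible potential $W$ in $d$ variables and a group $G$ of diagonal symmetries, and returns the transposed potential $W^\vee$ with a dual group $G^\vee$. Using Borisov's vertex algebra [B], Zhu [Z] proved that for $\langle J_W\rangle\subset G\subset SL_W$ the elliptic genus of $W/G$ is a weak Jacobi form and
\begin{equation}\label{zhu}
Ell(W/G,z,\tau)=(-1)^d\,Ell(W^\vee/G^\vee,z,\tau).
\end{equation}

The identity goes back to Berglund and Henningson [BHe]; see also [KY]. They called two Landau-Ginzburg models \emph{conjugate} if a finite Fourier transform exchanges the contributions of their twisted sectors. Conjugacy implies (\ref{zhu}) for every $G$. They checked conjugacy of $W$ and $W^\vee$ in the limit $\tau\to i\infty$, and argued that this limit determines the elliptic genus of each orbifold. They left two statements open. The first is that conjugacy in the limit implies conjugacy for all $\tau$. The second is their conjecture that every conjugate pair comes from the Berglund-H\"ubsch construction. The duality of ground states has since been studied in detail ([Kr], [EGT]), and Takahashi [T] characterized it for weight systems in three variables with $G=\langle J_W\rangle$.

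We strengthen (\ref{zhu}) in two ways. First, it is the restriction to a line of an identity in many variables. Let $s$ be the number of Fermat and chain summands of $W$. We define a weak Jacobi form $\E(W/G,\z,\tau)$ with $\z\in\C^{d+s}$, whose value at $\z=(z,\dots,z)$ is $Ell(W/G,z,\tau)$ times a fixed power of a theta function. Theorem \ref{mirror} states that
$$
\E(W/G,\z,\tau)=(-1)^d\,\E(W^\vee/G^\vee,\z,\tau)
$$
for every $G$, and that conjugacy holds in all the variables. For example, take $W=x_1^4x_2+\dots+x_5^4x_1$. The Jacobi forms in Zhu's theorem then lie in a space of dimension one, so (\ref{zhu}) only compares two Euler numbers. The new identity compares functions of five elliptic variables.

Second, we determine exactly when such a duality occurs. Theorem \ref{converse} concerns two potentials which are not assumed to be invertible or to have the same number of variables. They are taken with their full groups of diagonal symmetries, and are only assumed to admit no invariant mass term $x_jx_k$, $j\ne k$. We show that they are conjugate if and only if they are conjugate in the limit, and that this happens only for Berglund-H\"ubsch pairs. This proves both statements of [BHe]. The starting point is that the mirror of an unorbifolded model has no invariant moduli, as noted by Kreuzer [Kr]. The main work is to show that a potential without invariant moduli is invertible. For equivariantly stable germs and groups of prime order, a reduction to invertible form appears in [NF].

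The plan is as follows. Section 2 fixes notation. Section 3 constructs $\E$ and proves its modularity and mirror symmetry. Potentials without invariant moduli are classified in Section 4, and the converse theorem is proved in Section 5.

\section{Potentials and their twisted sectors}

Put $\e(x)=\exp(2\pi ix)$, $q^r=\e(r\tau)$ and $y^r=\e(rz)$. Let $\eta$ be Dedekind's function and
$$
\vartheta(x)=\sum_{l\in\Z+1/2}(-1)^{l-1/2}q^{l^2/2}\e(lx).
$$
This is a constant multiple of the function $\Theta$ of [Z]. For integers $n,b$ we have
\begin{equation}\label{shift}
\vartheta(x-n\tau-b)=(-1)^{n+b}q^{-n^2/2}\e(nx)\vartheta(x).
\end{equation}

A \emph{potential} is a polynomial $W(x_1,\dots,x_d)$ with an isolated critical point at the origin, of weight $1$ for positive rational weights $q_j$, whose group $\Aut(W)$ of diagonal symmetries is finite. We view $\Aut(W)$ as a subgroup of $\Q^d/\Z^d$, with $\alpha$ acting by $x_j\mapsto\e(\alpha_j)x_j$. It contains $J_W=(q_j)$. Let $SL_W$ be the subgroup where $\sum\alpha_j\in\Z$, and let $\hat c=\sum(1-2q_j)$. For $\alpha,\beta\in\Aut(W)$ and $G\subset\Aut(W)$, define as in [BHe] and [Z]
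\begin{gather*}
Z_W(\alpha,\beta)=\prod_{j=1}^d\e(-\alpha_jz)
\frac{\vartheta((1-q_j)z-\alpha_j\tau-\beta_j)}{\vartheta(q_jz+\alpha_j\tau+\beta_j)},\\
Ell(W/G,z,\tau)=\frac1{|G|}\sum_{\alpha,\beta\in G}Z_W(\alpha,\beta).
\end{gather*}

Suppose that $W'$ is another potential and $\langle\ ,\ \rangle:\Aut(W)\times\Aut(W')\to\C^*$ is a perfect pairing. Write $G^\vee$ for the annihilator of $G$, and put
$$
\widehat Z_W(\alpha,\alpha')=\frac1{|\Aut(W)|}\sum_{\beta\in\Aut(W)}\langle\beta,\alpha'\rangle Z_W(\alpha,\beta).
$$
A hat has the same meaning for $W'$ and for other functions of two group elements. Orthogonality of characters gives
\begin{equation}\label{sum}
Ell(W/G)=\sum_{\alpha\in G,\ \alpha'\in G^\vee}\widehat Z_W(\alpha,\alpha').
\end{equation}
The potentials are \emph{conjugate} if $\widehat Z_W(\alpha,\alpha')=\pm\widehat Z_{W'}(\alpha',\alpha)$ for all $\alpha,\alpha'$, with a fixed sign ([BHe, (4.7)]).

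A potential is \emph{invertible} if it has $d$ monomials. By [KS], after rescaling the variables it is a sum of chains and loops, a Fermat monomial being a chain of length one. We record it by an oriented graph, which is a disjoint union of $s$ paths and some cycles. The edges are the indices $i=1,\dots,d$, and edge $i$ runs from the vertex $i^-$ to the vertex $i^+$. There are $d+s$ vertices. Writing $i+1$ for the edge that follows $i$, we have
$$
W=\sum_i x_i^{a_i}x_{i+1},\qquad a_i\ge1.
$$
If $i$ is the last edge of a path, then $x_{i+1}=1$, and any additive quantity with index $i+1$ is $0$. The exponent matrix $A$ thus acts by $(A\alpha)_i=a_i\alpha_i+\alpha_{i+1}$.

The transpose $W^\vee$ is obtained by reversing all the arrows. We have $\Aut(W)=A^{-1}\Z^d/\Z^d$ and $\Aut(W^\vee)=(A^T)^{-1}\Z^d/\Z^d$, paired by $\langle\alpha,\alpha'\rangle=\e(\alpha'\cdot A\alpha)$. For this pairing $G^\vee$ is the dual group used in [Z].

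\section{The elliptic genus in several variables}

Let $W$ be invertible. Attach a complex variable $z_v$ to each vertex $v$ of its graph. Write $\z=(z_v)$ and $\z_\pm=(z_{i^\pm})_i$, and put $\xi=A^{-1}\z_+$. For $\alpha,\beta\in A^{-1}\Z^d$ define
\begin{equation}\label{H}
H_W(\alpha,\beta;\z)=\prod_{i\text{ last}}\frac{\vartheta(z_{i^+})}{\eta^3}\
\prod_{i=1}^d\e(-\alpha_iz_{i^-})\frac{\vartheta(z_{i^-}-w_i)}{\vartheta(w_i)},
\qquad w=\xi+\alpha\tau+\beta.
\end{equation}
By (\ref{shift}) this depends only on $\alpha,\beta$ modulo $\Z^d$. Set
$$
\E(W/G,\z,\tau)=\frac1{|G|}\sum_{\alpha,\beta\in G}H_W(\alpha,\beta;\z).
$$
If all $z_v$ equal $z$, then $\xi_i=q_iz$, and therefore
\begin{equation}\label{diag}
H_W=\bigl(\vartheta(z)/\eta^3\bigr)^sZ_W,\qquad
\E(W/G)=\bigl(\vartheta(z)/\eta^3\bigr)^sEll(W/G).
\end{equation}

Put $n=A\alpha$ and $b=A\beta$. Then
\begin{equation}\label{rel}
z_{i^+}-w_{i+1}=a_iw_i-n_i\tau-b_i.
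\end{equation}
In (\ref{H}), pair the denominator of edge $i$ with the numerator that contains $z_{i^+}$. By (\ref{shift}) and (\ref{rel}),
\begin{equation}\label{H2}
\begin{split}
\eta^{3s}H_W={}&\e(-\alpha\cdot\z_-)\prod_{i\text{ first}}\vartheta(z_{i^-}-w_i)\\
&\times\prod_{i=1}^d(-1)^{n_i+b_i}q^{-n_i^2/2}\e(a_in_iw_i)\frac{\vartheta(a_iw_i)}{\vartheta(w_i)}.
\end{split}
\end{equation}
Every factor here is entire in $\z$.

The index of $\E$ will be the quadratic form
$$
Q(\z)=\sum_vz_v^2-2\,\z_-\cdot A^{-1}\z_+
=\sum_i(a_i^2-1)\xi_i^2+\sum_{i\text{ first}}(z_{i^-}-\xi_i)^2,
$$
which is positive definite if all $a_i\ge2$. Let $Q(\ ,\ )$ be the bilinear form with $Q(\z,\z)=Q(\z)$, and let
$$
L_G=\{\lambda\in\Z^{d+s}:\ A^{-1}\lambda_+\in G,\ (A^T)^{-1}\lambda_-\in G^\vee\}.
$$
The condition $\langle J_W\rangle\subset G\subset SL_W$ says exactly that $(1,\dots,1)\in L_G$.

\begin{theorem}\label{jacobi}
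For every $G\subset\Aut(W)$, the function $\E=\E(W/G)$ is a weak Jacobi form of weight $-s$ and index $Q/2$ for the lattice $L_G$. That is, it is holomorphic, it has no negative powers of $q$, and for $\lambda\in L_G$
\begin{align*}
\E(\z,\tau+1)&=\E(\z,\tau),\\
\E(\z/\tau,-1/\tau)&=\tau^{-s}\,\e\bigl(Q(\z)/2\tau\bigr)\,\E(\z,\tau),\\
\E(\z+\lambda,\tau)&=(-1)^{\sum\lambda_v}\,\E(\z,\tau),\\
\E(\z+\lambda\tau,\tau)&=(-1)^{\sum\lambda_v}\,\e\bigl(-Q(\lambda)\tau/2-Q(\lambda,\z)\bigr)\,\E(\z,\tau).
\end{align*}
\end{theorem}

\begin{proof}
Holomorphy follows from (\ref{H2}). Choose $0\le\alpha_i<1$. For generic real $\z$, the product formula for $\vartheta$ shows that every factor of (\ref{H}) stays bounded as $\operatorname{Im}\tau\to\infty$. Hence there are no negative powers of $q$.

Under $\tau\mapsto\tau+1$, the term $H_W(\alpha,\beta)$ becomes $H_W(\alpha,\alpha+\beta)$. Under $(x,\tau)\mapsto(x/\tau,-1/\tau)$, the function $\vartheta(x)/\eta^3$ is multiplied by $\tau^{-1}\e(x^2/2\tau)$. So the factor of edge $i$ in (\ref{H}) becomes $\e((z_{i^-}^2-2z_{i^-}\xi_i)/2\tau)$ times the same factor for $(\beta,-\alpha)$. This gives the first two laws. Next,
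$$
H_W(\alpha,\beta;\z+\lambda)=(-1)^{\sum\lambda_v}\e(-\alpha\cdot\lambda_-)\,H_W(\alpha,\beta+A^{-1}\lambda_+;\z),
$$
and $\e(\alpha\cdot\lambda_-)=\langle\alpha,(A^T)^{-1}\lambda_-\rangle=1$ for $\alpha\in G$. This gives the third law. The fourth follows from the second and the third.
\end{proof}

We now compute the Fourier coefficients of $H_W$. Let $\epsilon(\mu,\nu)$ be $1$ if $\mu,\nu\ge0$, be $-1$ if $\mu,\nu<0$, and be $0$ otherwise. Kronecker's identity (see [Za, \S3]) states that
\begin{equation}\label{kron}
\frac{\eta^3\,\vartheta(w-x)}{\vartheta(x)\vartheta(w)}=-\sum_{m,\nu\in\Z}\epsilon(m,\nu)\,q^{m\nu}\e(mx-\nu w)
\end{equation}
when $\operatorname{Im}x$ and $-\operatorname{Im}w$ lie strictly between $0$ and $\operatorname{Im}\tau$.

\begin{lemma}\label{coef}
For $a\ge1$ write $\vartheta(ax)/\vartheta(x)=\sum_{r\in\Z+(a+1)/2}c_a(r)\e(rx)$. Then for $K,L\in\Z+\frac12$,
$$
c_a(aK+L)=-\frac{(-1)^{K-1/2}q^{K^2/2}}{\eta^3}
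\sum_{\mu,\nu\in\Z}\epsilon(\mu,\nu)(-1)^{\mu+\nu}q^{(\mu^2+\nu^2)/2+a\mu\nu-K\mu+L\nu}.
$$
\end{lemma}

\begin{proof}
Multiply (\ref{kron}) by $\vartheta(ax)\vartheta(w)$ and take the coefficient of $\e(aKx+Lw)$. On the left it is $\eta^3(-1)^{L-1/2}q^{L^2/2}c_a(aK+L)$. On the right only the multiples $m=a\mu$ contribute, together with the terms of index $K-\mu$ in $\vartheta(ax)$ and $L+\nu$ in $\vartheta(w)$. Since $\epsilon(a\mu,\nu)=\epsilon(\mu,\nu)$, the formula follows.
\end{proof}

For $\alpha\in A^{-1}\Z^d$ and $\alpha'\in(A^T)^{-1}\Z^d$, let $\alpha(v)=\alpha_i$ if $v=i^-$, and let $\alpha'(v)=\alpha'_i$ if $v=i^+$. If there is no such edge, the value is $0$.

\begin{prop}\label{formula}
We have $H_W(\alpha,\beta;\z)=\sum_{\alpha'}\langle\beta,\alpha'\rangle\,T_W(\alpha,\alpha';\z)$, where $\alpha'$ runs over any set of representatives of $\Aut(W^\vee)$, and
$$
T_W(\alpha,\alpha';\z)=\frac{(-1)^d}{\eta^{3(d+s)}}\sum_{t\in\Z^{d+s}}(-1)^{\sum t_v}\,q^{\sum k_v^2/2}\,\e(k\cdot\z)\prod_{i=1}^dS_i .
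$$
Here $k_v=t_v+\frac12+\alpha'(v)-\alpha(v)$ and, with $M=\mu+\alpha'_i$ and $N=\nu+\alpha_i$,
$$
S_i=\sum_{\mu,\nu\in\Z}\epsilon(\mu,\nu)(-1)^{\mu+\nu}\,q^{(M^2+N^2)/2+a_iMN-k_{i^+}M+k_{i^-}N}.
$$
\end{prop}

\begin{proof}
Expand (\ref{H2}). For a first edge $i$, call $l_{i^-}\in\Z+\frac12$ the summation index of $\vartheta(z_{i^-}-w_i)$. For each edge write
$$
\e(a_in_iw_i)\frac{\vartheta(a_iw_i)}{\vartheta(w_i)}=\sum_{p_i\in\Z+(a_i+1)/2}c_{a_i}(p_i-a_in_i)\,\e(p_iw_i).
$$
Since $A^T$ is invertible, the equations $p_i=a_il_{i^+}+l_{i^-}$ define $l_v\in\Q$ at the remaining vertices. The condition on the $p_i$ becomes $(l_{i^+}-\frac12)_i\in(A^T)^{-1}\Z^d$. So the sum runs over
$$
l_v=t_v+\tfrac12+\alpha'(v)=k_v+\alpha(v),
$$
with $\alpha'$ and $t$ as in the statement. By (\ref{rel}),
$$
\sum_ip_iw_i+\sum_{i\text{ first}}l_{i^-}(z_{i^-}-w_i)=l\cdot\z+\sum_il_{i^+}(n_i\tau+b_i).
$$
Thus $\z$ enters through $\e(k\cdot\z)$, and $\beta$ enters through $\prod_i(-1)^{b_i}\e(l_{i^+}b_i)=\langle\beta,\alpha'\rangle$.

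We have $p_i-a_in_i=a_iK_i+L_i$, where
\begin{align*}
K_i&=t_{i^+}+\tfrac12-n_i=k_{i^+}-a_i\alpha_i-\alpha'_i,\\
L_i&=l_{i^-}+a_i\alpha'_i=k_{i^-}+\alpha_i+a_i\alpha'_i
\end{align*}
both lie in $\Z+\frac12$. Apply Lemma \ref{coef}. As $(-1)^{n_i+K_i-1/2}=(-1)^{t_{i^+}}$, the signs combine to $(-1)^{d+\sum t_v}$. Using $l_{i^+}-n_i=K_i+\alpha'_i$, the exponent of $q$ outside the sums over $\mu,\nu$ is
\begin{multline*}
\sum_{i\text{ first}}\frac{l_{i^-}^2}2+\sum_i\Bigl(l_{i^+}n_i-\frac{n_i^2}2+\frac{K_i^2}2\Bigr)
=\sum_v\frac{l_v^2}2-\sum_i\Bigl(K_i\alpha'_i+\frac{(\alpha'_i)^2}2\Bigr)\\
=\sum_v\frac{k_v^2}2+\sum_i\Bigl(\frac{\alpha_i^2+(\alpha'_i)^2}2+a_i\alpha_i\alpha'_i-k_{i^+}\alpha'_i+k_{i^-}\alpha_i\Bigr).
\end{multline*}
Adding $(\mu^2+\nu^2)/2+a_i\mu\nu-K_i\mu+L_i\nu$ to the last bracket gives the exponent in $S_i$.
\end{proof}

The graphs of $W$ and $W^\vee$ have the same vertices, so $H_W$ and $H_{W^\vee}$ are functions of the same $\z$.

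\begin{theorem}\label{mirror}
For all $\alpha\in\Aut(W)$ and $\alpha'\in\Aut(W^\vee)$,
$$
\widehat H_W(\alpha,\alpha';\z)=(-1)^d\,\widehat H_{W^\vee}(\alpha',\alpha;\z).
$$
In particular $W$ and $W^\vee$ are conjugate, and for every $G\subset\Aut(W)$
$$
\E(W/G,\z,\tau)=(-1)^d\,\E(W^\vee/G^\vee,\z,\tau).
$$
\end{theorem}

\begin{proof}
In Proposition \ref{formula}, reverse the arrows, interchange $\alpha$ and $\alpha'$, and replace each $t_v$ by $-1-t_v$. Then $k$ becomes $-k$, and each $S_i$ is unchanged, as one sees by interchanging $\mu$ and $\nu$. Hence
$$
T_W(\alpha,\alpha';\z)=(-1)^{d+s}\,T_{W^\vee}(\alpha',\alpha;-\z).
$$
Since $\widehat H_W(\alpha,\alpha')=T_W(\alpha,-\alpha')$, this gives
$$
\widehat H_W(\alpha,\alpha';\z)=(-1)^{d+s}\widehat H_{W^\vee}(-\alpha',-\alpha;-\z).
$$
By (\ref{H}), changing the sign of all three arguments multiplies $H$, and hence $\widehat H$, by $(-1)^s$. This proves the first identity. The rest follows from (\ref{diag}) and the analogue of (\ref{sum}) for $\E$.
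\end{proof}

\begin{remark}
By (\ref{diag}), Theorems \ref{jacobi} and \ref{mirror} restrict to the modularity and mirror theorems of [Z]. The identity in Lemma \ref{coef} is classical in substance. The quotient $\vartheta(ax)/\vartheta(x)$ is the elliptic genus of an $N=2$ minimal model [DY], its coefficients are essentially the string functions of [KP], and their symmetry underlies the construction of [GP].

Physically, (\ref{H2}) is the elliptic genus ([KM]), with all its flavor variables, of a $(0,2)$ model having the monomial interactions $x_i^{a_i}$ and one free fermion for each chain. So Theorem \ref{mirror} can be read as an instance of $(0,2)$ mirror symmetry, in the spirit of [MP]. The proofs do not use this interpretation.
\end{remark}

\section{Potentials without invariant moduli}

In this section $W$ has an isolated critical point, all its weights are less than $\frac12$, and $G$ is a finite group of diagonal symmetries of $W$. The \emph{degree} of a monomial is the pair formed by its $G$-character and its weight. We write degrees additively. Let $R=\C[x_1,\dots,x_d]$, let $\omega=\deg W$, and let $\Jac(W)=R/(\partial_1W,\dots,\partial_dW)$.

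A \emph{skeleton} (compare [KS]) is a polynomial $\sum_ju_j$, where each $u_j=x_j^{b_j}x_{p(j)}$ has degree $\omega$. We allow $p(j)=j$. The bound on the weights forces $b_j\ge2$. A skeleton is \emph{admissible} if there are no $j\ne k$ with $\deg x_j=\deg x_k$ and $p(j)=p(k)\notin\{j,k\}$. Replacing some $u_j$ by pure powers preserves admissibility.

Admissible skeletons exist. Indeed, let $C$ be the set of variables of a given degree. If $\omega$ is a multiple of this degree, use pure powers. Otherwise $W$ vanishes on the subspace with coordinates $C$. As the critical point is isolated, at least $|C|$ derivatives $\partial_kW$ with $x_k\notin C$ are nonzero on that subspace. So we can give the variables of $C$ distinct values of $p$.

\begin{lemma}\label{syz}
Let $\sum u_j$ be an admissible skeleton, let $I\subset\{1,\dots,d\}$, and put $F_I=\sum_{j\in I}u_j$. Let $D\in\sum_{j\in I}R\,\partial_j$ be homogeneous, either of degree $0$ or of negative weight. If $DF_I=0$, then $D=0$.
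\end{lemma}

\begin{proof}
Use induction on $|I|$. If $p(I)=I$, then $F_I$ is a sum of loops and Fermat monomials with exponents at least $2$. So the $\partial_jF_I$, $j\in I$, form a regular sequence. Their syzygies are generated in the weights $2-q_j-q_k>1$, and hence $D=0$.

Otherwise choose $i\in I\setminus p(I)$ and write $u_i=X^bY$, with $X=x_i$ and $Y=x_{p(i)}\ne X$. The variable $X$ does not occur in $F=F_{I\setminus\{i\}}$. Since $X^b$ has weight greater than $\frac12$, we can write
$$
D=(f_0+f_1X)\partial_X+\sum_{k=0}^{b-1}X^kD_k,
$$
where $f_0,f_1$ and the $D_k$ involve neither $X$ nor $\partial_X$. The equation $DF_I=0$ reads
$$
\sum_kX^kD_kF+\sum_kX^{b+k}D_kY+b(f_0+f_1X)X^{b-1}Y=0.
$$
For $k\le b-2$ we get $D_kF=0$, so $D_k=0$ by induction. In particular $D_0=0$, and the coefficient of $X^b$ gives $f_1=0$. Put $E=D_{b-1}$. The coefficients of $X^{2b-1}$ and $X^{b-1}$ give
$$
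EY=0,\qquad EF=-bf_0Y.
$$
The coefficients of $E$ do not involve $Y$, because $X^{b-1}Y$ has weight greater than $\frac12$.

Suppose that $j\ne i$, $x_j\ne Y$ and $p(j)=p(i)$. Then $q_j\le(1-q_{p(i)})/2\le(b-1)q_i$. If $Ex_j\ne0$, then $X^{b-1}Ex_j$ has weight at most $q_j$. This forces $b=2$, $Ex_j$ constant and $D$ of degree $0$. But then $\deg x_j=\deg x_i$, contrary to admissibility. So $E$ involves only the $\partial_j$ with $j$ in
$$
I'=\{j\in I\setminus\{i\}:\ Y\nmid u_j\}.
$$
Setting $Y=0$ gives $EF_{I'}=0$. By induction $E=0$, and then $f_0=0$.
\end{proof}

A \emph{short loop} is a polynomial $x_l^2x_k+x_k^{e+1}x_l$ with $e\ge1$. If it has degree $\omega$, then $\deg x_l=e\deg x_k$, and the monomials of degree $\omega$ in its two variables are the $x_l^ix_k^{(2-i)e+1}$. They are Laurent monomials in the two terms of the loop. None of them is a square, and those involving both variables are not perfect powers.

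\begin{theorem}\label{rigid}
Suppose that $\Jac(W)_\omega=0$. Then every $F\in R_\omega$ with $\Jac(F)_\omega=0$ is equivalent to $W$ under a degree preserving automorphism of $R$. Among these $F$ there is an invertible potential $W_0$, with all $a_i\ge2$, such that every monomial of degree $\omega$ either is a term of $W_0$ or involves only the variables of one short loop of $W_0$.
\end{theorem}

\begin{proof}
\emph{Step 1: skeletons.} The group of degree preserving automorphisms of $R$ is algebraic, and its Lie algebra $\mathfrak g$ consists of the derivations of degree $0$. For $F\in R_\omega$, the map $\mathfrak g\to R_\omega$, $D\mapsto DF$, has cokernel $\Jac(F)_\omega$. If the cokernel vanishes, the orbit of $F$ is open. There is at most one open orbit, which proves the first claim.

The hypothesis gives $\dim\mathfrak g\ge\dim R_\omega$. By Lemma \ref{syz}, the map $D\mapsto DF$ is therefore bijective for \emph{every} admissible skeleton $F$. Hence every admissible skeleton is equivalent to $W$. It thus has an isolated critical point and is a sum of chains and loops. Moreover:
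\begin{itemize}
\item[$(*)$] Each monomial of degree $\omega$ is divisible by a term of some $\partial_jF$.
\end{itemize}

Choose an admissible skeleton $W_0$ with the largest number of short loops. We may assume that, outside these loops, $u_j$ is a pure power whenever $\omega$ is a multiple of $\deg x_j$. Return to the notation $u_i=x_i^{a_i}x_{i+1}$ of Section 2. Then $a_i\ge2$ for all $i$, $a_i\ge3$ for last edges, and $a_iq_i>\frac12$.

Call a monomial of degree $\omega$ \emph{standard} if it is as in the theorem. Call a monomial \emph{small} if no $x_i^{a_i}$ divides it. The \emph{class} of a Laurent monomial is its coset modulo the group generated by the $u_i$. Let $V_j$ be the set of monomials of degree $\deg x_j$. They are all small, and only $x_j$ itself is divisible by $x_j$.

\emph{Step 2: the class of a nonstandard monomial $\mu$ of degree $\omega$ contains a small monomial of degree $\omega$.} If $\mu$ is not small, then $\mu=x_i^{a_i}m$, where $i$ is not last and $m\in V_{i+1}\setminus\{x_{i+1}\}$. Replace $\mu$ by
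$$
\mu'=\mu\,u_{i+1}/u_i=x_{i+1}^{a_{i+1}-1}x_{i+2}\,m .
$$
This is again nonstandard. For if $\mu'$ involves only the variables of a short loop, so does $\mu$. And if $\mu'=u_k$, the exponent of $x_{i+1}$ forces $k=i$ and $a_{i+1}=2$. Then $i+2=i$, and $\mu$ lies in a short loop.

If $\mu'$ is not small, it is divisible by $x_{i+2}^{a_{i+2}}$. In that case
\begin{equation}\label{ineq}
x_{i+2}^{a_{i+2}-1}\mid m,\qquad\text{so}\qquad q_{i+1}\ge(a_{i+2}-1)q_{i+2},
\end{equation}
and we repeat the replacement at $i+2$.

Suppose that this never stops. Then it takes place in a loop and is eventually periodic. The $u_i$ are multiplicatively independent, so every index of the loop is used in a period. Summing (\ref{ineq}) over the loop shows that all its exponents equal $2$, and that $m=x_{i+2}$ at each step. So all variables of the loop have the same degree, and $\omega$ is three times that degree. By the choice of $W_0$ the loop is short. Then $x_i^2x_{i+2}$ is standard, a contradiction.

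\emph{Step 3: counting.} The derivations $m\partial_j$, $m\in V_j$, form a basis of $\mathfrak g$, and all terms of $m\partial_jW_0$ lie in the class of $m/x_j$. By Step 1, each class therefore contains as many monomials of degree $\omega$ as there are pairs $(j,m)$ with $m/x_j$ in that class.

A monomial of degree $\omega$ is divisible by at most one $x_i^{a_i}$. Those divisible by $x_i^{a_i}$ with $i$ not last correspond to the pairs $(i+1,m)$. The last term of a chain corresponds to the pair $(j,x_j)$, where $j$ is its first edge. Thus, in each class, the small monomials of degree $\omega$ are as many as the pairs $(j,m)$ with $j$ first and $m\ne x_j$.

Call a first edge $j$ \emph{movable} if $|V_j|>1$. For a first edge $k$, the exponent of $x_k$ is constant modulo $a_k$ on each class. Together with Step 2 this gives:
\begin{itemize}
\item[$(**)$] In each nonstandard monomial of degree $\omega$, some $x_k$ with $k$ movable has exponent $\equiv-1\pmod{a_k}$.
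\end{itemize}
It remains to show that there are no movable edges.

\emph{Step 4.} Suppose that $j$ is movable, with $(q_j,a_j)$ lexicographically minimal. Put $a=a_j$, take $m\in V_j\setminus\{x_j\}$, and consider the monomial $\mu=m^ax_{j+1}$ of degree $\omega$.

Assume first that $\mu$ is nonstandard, and take $k$ as in $(**)$. Then $x_k\mid m$. Minimality gives $m=x_k$ and $a_k\ge a$, and hence $a_k=a+1$. If one of $u_j,u_k$ were a pure power, both would be, and $a_k$ would equal $a$. So $x_{j+1}$ and $x_{k+1}$ are distinct variables. The terms of the derivatives of $W_0$ have the form $x_l^{a_l}$ or $x_l^{a_l-1}x_{l+1}$. As $k$ is first, none of them divides $\mu=x_k^ax_{j+1}$. This contradicts $(*)$.

Assume next that $\mu$ is standard and $x_{j+1}\ne1$. Then $\mu=u_k$ for some $k\ne j$. This forces $m=x_k^e$, $k=j+1$ and $u_k=x_k^{ea+1}$. We have $e\ge2$, because $u_j$ is not a pure power. By $(*)$ the monomial $x_j^{a-2}x_k^{2e+1}$ is divisible by $x_k^{ea}$, so $a=2$. Replacing $u_k$ by $x_k^{e+1}x_j$ gives an admissible skeleton with one more short loop, a contradiction.

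Finally, assume that $\mu=m^a$ is standard and $x_{j+1}=1$. Then $a\ge3$ and $m=x_k^e$ for some $k\ne j$. Apply $(*)$ to the skeleton obtained from $W_0$ by using pure powers wherever possible. It shows that $x_k^{ea-1}$ divides $x_j^{a-2}x_k^{2e}$, so $a=3$ and $e=1$. Applied to $x_jx_kx_l$, it also shows that no third variable $x_l$ has the degree of $x_j$.

Now $\omega=3\deg x_k$, so a short loop containing $x_k$ would provide such a third variable. Hence $x_k$ lies in no short loop, and $u_k=x_k^3$. Replacing $x_j^3+x_k^3$ by $x_j^2x_k+x_k^2x_j$ again gives an admissible skeleton with one more short loop. This contradiction completes the proof.
\end{proof}

\section{The converse theorem}

Call a potential \emph{reduced} if no monomial $x_jx_k$ with $j\ne k$ is invariant under $\Aut(W)$. This excludes pairs of massive fields, which contribute the factor $1$ to $Z_W$. Invertible potentials with all $a_i\ge2$ are reduced.

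For each $j$, a reduced potential has a term $x_j^a$ or $x_j^ax_k$ with $a\ge2$. So its weights are at most $\frac12$. Denote the variables of weight $\frac12$ by $t_1,\dots,t_r$. Completing squares is a degree preserving automorphism, and it gives
\begin{equation}\label{split}
W\cong W^\flat+t_1^2+\dots+t_r^2,
\end{equation}
where $W^\flat$ involves only the variables of weight less than $\frac12$. Let $n_k/2$ and $b_k/2$ be the components of $\alpha$ and $\beta$ at $t_k$. By (\ref{shift}), the $t_k$ contribute to $Z_W(\alpha,\beta)$ the sign
\begin{equation}\label{sign}
\sigma(\alpha,\beta)=\prod_k(-1)^{n_k+b_k+n_kb_k}.
\end{equation}

Let $P_W$ be the limit of $Z_W$ as $\tau\to i\infty$. With $0\le\alpha_j<1$, the product formula for $\vartheta$ gives
\begin{equation}\label{P}
P_W(\alpha,\beta)=\prod_{\alpha_j\ne0}\bigl(-y^{1/2-\alpha_j}\bigr)
\prod_{\alpha_j=0}y^{-1/2}\,\frac{\e(\beta_j)y^{q_j}-y}{1-\e(\beta_j)y^{q_j}}.
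\end{equation}
Since the $\partial_jW$ form a regular sequence,
\begin{equation}\label{hilb}
P_W(0,\beta)=y^{-\hat c/2}\,\e\Bigl(\sum_j\beta_j\Bigr)\sum_{(\chi,\rho)}\dim\Jac(W)_{(\chi,\rho)}\,\chi(\beta)\,y^\rho ,
\end{equation}
where $(\chi,\rho)$ runs over the degrees for the group $\Aut(W)$.

\begin{theorem}\label{converse}
Let $W$ and $W'$ be reduced potentials, with a perfect pairing between $\Aut(W)$ and $\Aut(W')$. Let $d$ be the number of variables of $W$, and let $\varepsilon=\pm1$. The following are equivalent.
\begin{itemize}
\item[(a)] $\widehat Z_W(\alpha,\alpha')=\varepsilon\widehat Z_{W'}(\alpha',\alpha)$ for all $\alpha,\alpha'$.
\item[(b)] $Ell((W+F)/G)=\varepsilon\,Ell((W'+F)/G^\vee)$ for every Fermat potential $F=u^m+v^n$ in two new variables and every $G\subset\Aut(W+F)$.
\item[(c)] $\widehat P_W(\alpha,\alpha')=\varepsilon\widehat P_{W'}(\alpha',\alpha)$ for all $\alpha,\alpha'$.
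\item[(d)] A degree preserving automorphism takes $W$ to an invertible potential $W_1$ with $\Aut(W_1)=\Aut(W)$, and a weight preserving isomorphism takes $W'$ to $W_1^\vee$. Moreover $\varepsilon=(-1)^d$, and $Z_{W'}=Z_{W_1^\vee}$ when $\Aut(W')$ and $\Aut(W_1^\vee)$ are identified by the pairings.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{mirror} shows that (d) implies (a). Together with (\ref{sum}) and $\widehat Z_{W+F}=\widehat Z_W\widehat Z_F$, it also shows that (a) implies (b).

\emph{(b) implies (c).} Put $\Delta(\alpha,\alpha')=\widehat P_W(\alpha,\alpha')-\varepsilon\widehat P_{W'}(\alpha',\alpha)$ and $\ell=2|\Aut(W)|$. By (\ref{P}), $\Delta$ lies in $\C(y^{1/\ell})$. Since $P(\alpha,\alpha+\beta)=P(\alpha,\beta)$ for both potentials, $\Delta(\alpha,\alpha')$ vanishes unless $\langle\alpha,\alpha'\rangle=1$.

For a Fermat monomial and $f,\varphi\in[0,1)$, the value $\widehat P(f,\varphi)$ is $-y^{1/2-f}$ if $\varphi=0\ne f$. It is $y^{1/2-\varphi}$ if $f=0\ne\varphi$, and it is $0$ otherwise. By (\ref{sum}), the limit of (b) is
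\begin{equation}\label{test}
\sum_{(\alpha,f_1,f_2)\in G}\ \sum_{(\alpha',\varphi_1,\varphi_2)\in G^\vee}
\Delta(\alpha,\alpha')\,\widehat P_{u^m}(f_1,\varphi_1)\,\widehat P_{v^n}(f_2,\varphi_2)=0.
\end{equation}

Fix $\alpha_0,\beta\in\Aut(W)$. Take $n=2\ell^2$ and $m=\ell n$, and let $G$ consist of the elements $(k\alpha_0+j\beta,\,k/m,\,j/\ell)$ with $0\le k<m$ and $0\le j<\ell$. Then $G^\vee$ is given by
$$
\langle\alpha_0,\alpha'\rangle=\e(-\varphi_1),\qquad\langle\beta,\alpha'\rangle=\e(-2\ell\varphi_2).
$$
In particular $\ell\varphi_1\in\Z$, so each term of (\ref{test}) lies in $y^{-k/m}\C(y^{1/n})$. The terms with $k\equiv1\pmod\ell$ therefore sum to zero. In the nonzero ones we have $k\alpha_0=\alpha_0$ and $\varphi_1=0$, and we cancel the common factor $\sum_ky^{1/2-k/m}$.

Each remaining term lies in $y^{-\varphi_2}\C(y^{1/\ell})$. Given an $\ell$-th root of unity $\zeta$, choose $\varphi\in\frac1n\Z\setminus\frac1\ell\Z$ with $\e(-2\ell\varphi)=\zeta$. The terms with $\varphi_2\equiv\varphi\pmod{\frac1\ell\Z}$ sum to zero, and the nonzero ones have $j=0$. Cancelling $\sum y^{1/2-\varphi_2}$, we obtain
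$$
\sum_{\alpha':\ \langle\beta,\alpha'\rangle=\zeta}\Delta(\alpha_0,\alpha')=0.
$$
So $\sum_{\alpha'}\langle\beta,\alpha'\rangle\Delta(\alpha_0,\alpha')=0$ for all $\beta$, and $\Delta=0$.

\emph{(c) implies (d).} Take $\alpha=0$ and $\alpha'=-J_{W'}$. By (\ref{P}), $\widehat P_{W'}(\alpha',0)=\pm y^{-\hat c'/2}$, where $\hat c'$ is the number $\hat c$ for $W'$. By (\ref{hilb}), some isotypic component of $\Jac(W)$ is therefore one-dimensional, of weight $(\hat c-\hat c')/2$. Thus $\hat c\ge\hat c'$, and $\hat c=\hat c'$ by symmetry. So this component is spanned by $1$, that is,
$$
\Jac(W)^{\Aut(W)}=\C .
$$

Apply Theorem \ref{rigid} to $W^\flat$ and the action of $\Aut(W)$. By (\ref{split}) we get $W\cong W_0+\sum t_k^2$. Since $W$ is reduced, the monomials of degree $\omega$ that involve $t_k$ are $t_k^2$ and possibly some $t_k\mu$, with $\mu$ in the variables of $W_0$. In the latter case $\mu^2$ is standard, so $\mu=x_i^{a_i/2}$ for a last edge $i$ of $W_0$. There is at most one such $\mu$ for each $k$, since the product of two would be nonstandard. Distinct $k$ give distinct $\mu$, since $W$ is reduced.

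For each such pair replace $x_i^{a_i}+t_k^2$ by $x_i^{a_i/2}t_k+t_k^2$, and call the result $W_1$. It is invertible, with all exponents at least $2$. Completing squares and rescaling shows that $W_1\cong W$. Every monomial of degree $\omega$, and in particular every term of $W$, is a Laurent monomial in the terms of $W_1$. Hence $\Aut(W_1)\subset\Aut(W)$. The other inclusion holds because $W_1$ has degree $\omega$.

Put $W''=W_1^\vee$ and identify $\Aut(W'')$ with $\Aut(W')$. By (c) and Theorem \ref{mirror},
$$
P_{W'}=\varepsilon(-1)^dP_{W''}.
$$
Now (\ref{hilb}) shows that $\varepsilon=(-1)^d$, and that $\Jac(W')$ and $\Jac(W'')$ have the same dimension in every degree. In weights below $\frac12$ these rings agree with the polynomial rings. So the variables of weight less than $\frac12$ in $W'$ and $W''$ have the same degrees, with multiplicity. Cancelling their factors in $P_{W'}=P_{W''}$ shows that the signs (\ref{sign}) agree. Hence $Z_{W'}=Z_{W''}$.

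It remains to show that $W'\cong W''$. What we proved for $W$ applies to $W'$ as well. So both Jacobian rings vanish in the degree of the potential, and $(W')^\flat\cong(W'')^\flat$ by Theorem \ref{rigid}. Also, each of $W'$ and $W''$ has the same group and degrees as an invertible potential with exponents at least $2$. In such a potential the $t_k$ lie in different chains, so the map $\alpha\mapsto(n_k)$ is onto $(\Z/2)^r$. Thus $r$ is the rank of the bilinear form
$$
\sigma(\alpha,\beta)\sigma(\alpha,0)\sigma(0,\beta)=(-1)^{\sum n_kb_k},
$$
and it is the same for $W'$ and $W''$. By (\ref{split}), $W'\cong W''$.
\end{proof}

\begin{remark}
Suppose that (c) holds with $\Aut(W)$ and $\Aut(W')$ replaced by perfectly paired subgroups containing $J_W$ and $J_{W'}$. The same argument shows that the invariant Jacobian rings are $\C$. So $W$ and $W'$ are still equivalent to invertible potentials.

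The rest of (d) can fail for such subgroups. Let $W=x^4+t_1^2+\dots+t_4^2$. Let $(k,m_1,m_2)\in\Z/4\times(\Z/2)^2$ act on $x$ by $\e(k/4)$, and on the $t_j$ by $(-1)^k$, $(-1)^{k+m_1}$, $(-1)^{k+m_2}$ and $(-1)^{k+m_1+m_2}$. By (\ref{sign}), $Z_W$ is $Z_{x^4}$ times $(-1)^{m_1m_2'+m_2m_1'}$. With this sign as the pairing on $(\Z/2)^2$, the model is conjugate to itself. Its group has order $16$, but the invariant monomials of weight $1$ are all fixed by a group of order $32$. So the conjecture of [BHe] has to be read for the full groups of phase symmetries, as in Theorem \ref{converse}.

We do not know whether the auxiliary potential $F$ can be omitted from (b).
\end{remark}

\begin{thebibliography}{EGT}

\bibitem[BH]{BH} P. Berglund, T. H\"ubsch, \emph{A generalized construction of mirror manifolds}, Nucl. Phys. B 393 (1993), 377--391.

\bibitem[BHe]{BHe} P. Berglund, M. Henningson, \emph{Landau-Ginzburg orbifolds, mirror symmetry and the elliptic genus}, Nucl. Phys. B 433 (1995), 311--332; hep-th/9401029.

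\bibitem[B]{B} L. Borisov, \emph{Berglund-H\"ubsch mirror symmetry via vertex algebras}, Comm. Math. Phys. 320 (2013), 73--99.

\bibitem[DY]{DY} P. Di Francesco, S. Yankielowicz, \emph{Ramond sector characters and $N=2$ Landau-Ginzburg models}, Nucl. Phys. B 409 (1993), 186--210.

\bibitem[EGT]{EGT} W. Ebeling, S. M. Gusein-Zade, A. Takahashi, \emph{Orbifold E-functions of dual invertible polynomials}, arXiv:1509.04101.

\bibitem[GP]{GP} B. Greene, M. R. Plesser, \emph{Duality in Calabi-Yau moduli space}, Nucl. Phys. B 338 (1990), 15--37.

\bibitem[KP]{KP} V. Kac, D. Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. 53 (1984), 125--264.

\bibitem[KM]{KM} T. Kawai, K. Mohri, \emph{Geometry of $(0,2)$ Landau-Ginzburg orbifolds}, hep-th/9402148.

\bibitem[KY]{KY} T. Kawai, S.-K. Yang, \emph{Duality of orbifoldized elliptic genera}, hep-th/9408121.

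\bibitem[Kr]{Kr} M. Kreuzer, \emph{The mirror map for invertible LG models}, hep-th/9402114.

\bibitem[KS]{KS} M. Kreuzer, H. Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. 150 (1992), 137--147.

\bibitem[MP]{MP} I. Melnikov, M. R. Plesser, \emph{A $(0,2)$ mirror map}, arXiv:1003.1303.

\bibitem[NF]{NF} \emph{Normal forms of equivariantly stable function germs}, preprint, arXiv:2612.43240.

\bibitem[T]{T} A. Takahashi, \emph{K. Saito's duality for regular weight systems and duality for orbifoldized Poincar\'e polynomials}, Comm. Math. Phys. 205 (1999), 571--586.

\bibitem[Za]{Za} D. Zagier, \emph{Periods of modular forms and Jacobi theta functions}, Invent. Math. 104 (1991), 449--465.

\bibitem[Z]{Z} M. Zhu, \emph{Elliptic genera of Berglund-H\"ubsch models}, arXiv:1012.5442.

\end{thebibliography}

\end{document}
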